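\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Exact Turing instability regions on large complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-$N$ limit of the region of diffusion coefficients in which a two-species reaction-diffusion model is Turing unstable on Erd\H{o}s-R\'enyi, Watts-Strogatz and threshold networks with $N$ vertices. The main theorem locates the Laplacian spectrum of the Erd\H{o}s-R\'enyi giant component up to an additive error $o(1)$, for every average degree $O(\log N)$ and at all spectral values outside a sequence of transition points. The spectrum has no gaps in a central range, and outside it is an explicit shift of a countable set of tree eigenvalues. This gives sharp thresholds for connectivity induced instability and an oscillating correction to the critical ratio of diffusivities. For Watts-Strogatz networks of fixed degree, we prove that the unstable region tends to the whole cone of the continuous theory. For threshold networks, we compute the limiting probability of instability.
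\end{abstract}

\begin{keyword}
Turing instability; Reaction-diffusion models on networks; Laplacian spectrum; Random graphs
\end{keyword}
\end{frontmatter}

\section{Introduction}

Many chemical and biological systems form spatial patterns without any external template. Turing \cite{T} explained this by showing that diffusion can destabilize an equilibrium which is stable for the reaction alone. When the medium consists of cells or patches, diffusion is described by the Laplacian matrix of a graph \cite{OS}, and the resulting patterns on large networks have been studied intensively since the work of Nakao and Mikhailov \cite{NM}.

Ide, Izuhara and Machida \cite{IIM} asked how the unstable region in the plane of the two diffusion coefficients depends on the network. They drew it numerically for Erd\H{o}s-R\'enyi, Watts-Strogatz and threshold networks with up to $5000$ vertices. They also derived the region for the regular ring, and the limiting eigenvalue distribution for the threshold model. Later comparisons of topologies \cite{Mim,KS} also rely on simulation for random networks, while Bramburger and Holzer \cite{BH} treated graphs sampled from a graphon rigorously.

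The homogeneous state is unstable as soon as one Laplacian eigenvalue lies in a certain interval, and this interval is arbitrarily short near the onset. Hence neither the limiting eigenvalue distribution nor the extreme eigenvalues decide the question. One has to know where the spectrum has gaps.

For the Erd\H{o}s-R\'enyi Laplacian, the limiting distribution \cite{J} and local laws in the bulk \cite{HL,R} are known. The extreme eigenvalues are studied in \cite{KOB,R} for sparse graphs and in \cite{CLO} for dense ones. The closest work to ours is that of Ducatez and Rivier \cite{DR}. For average degree between $\log N/(m+1)$ and $\log N/m$, they describe the bottom of the spectrum by trees with at most $m$ vertices and compute the smallest nonzero eigenvalue.

In this paper we describe the spectrum as a set, from the bottom to the top, for all average degrees $O(\log N)$. We deduce the limiting unstable region, and we obtain it for the other two models as well. The results confirm two numerical findings of \cite{IIM}, and show that two others hold only for networks of moderate size.

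Section \ref{s2} reduces the stability problem to a function of the spectrum. Sections \ref{s3}, \ref{s4} and \ref{s5} state and discuss the results for the three models. The proofs are given in section \ref{s6}, and section \ref{s7} lists what remains open.

\section{Formulation of the stability problem on a graph}\label{s2}

Let a graph have adjacency matrix $A$, degrees $k_x$, degree matrix $D$ and Laplacian $L=D-A$. As in \cite{IIM}, we consider the linearization around a homogeneous steady state,
\begin{equation}\label{RD}
\frac{d\mathbf u}{dt}=-d_uL\mathbf u+a\mathbf u+b\mathbf v,\qquad
\frac{d\mathbf v}{dt}=-d_vL\mathbf v+c\mathbf u+d\mathbf v,
\end{equation}
where $d_u,d_v>0$, $d<0<a$, $a+d<0$ and $ad-bc>0$. An eigenvalue $\lambda$ of $L$ gives a $2\times2$ system with negative trace. It is therefore unstable exactly when $(a-d_u\lambda)(d-d_v\lambda)-bc<0$, that is, when $d_v/d_u>F(d_u\lambda)$. Here
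\[
F(x)=\frac1a\left(\frac{ad-bc}{x}+\frac{-bc}{a-x}\right)\quad(0<x<a),
\]
and $F(x)=\infty$ otherwise. On $(0,a)$ the function $F$ is strictly convex, and
\begin{equation}\label{F}
F(x)=\sigma_c+\sigma_c\frac{(x-x_c)^2}{x(a-x)},
\end{equation}
where
\[
\sigma_c=\frac{(\sqrt{ad-bc}+\sqrt{-bc})^2}{a^2},\qquad
x_c=\frac{a\sqrt{ad-bc}}{\sqrt{ad-bc}+\sqrt{-bc}}.
\]
We define the \emph{critical ratio} of the graph by
\[
\sigma_N(d_u)=\min_{\lambda\in\spec L}F(d_u\lambda)\in[\sigma_c,\infty].
\]
The steady state is unstable if $d_v>d_u\sigma_N(d_u)$ and asymptotically stable if $d_v<d_u\sigma_N(d_u)$. Thus $\sigma_N$ describes the whole boundary of the unstable region. The region always lies in the \emph{Turing cone} $\{d_v>\sigma_cd_u\}$, which is the unstable region of an unbounded continuous medium.

For $d_v/d_u>\sigma_c$, we write $(x_-,x_+)=\{x:F(x)<d_v/d_u\}$ and call $(x_-/d_u,x_+/d_u)$ the \emph{window}. Instability means that the window contains an eigenvalue.

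Throughout, $N\to\infty$, and ``w.h.p.'' means with probability tending to one. The letters $C$ and $c_0$ denote positive constants which do not depend on $N$ and may change from line to line.

\section{Instability on Erd\H{o}s-R\'enyi networks}\label{s3}

Let each pair of vertices be joined independently with probability $p$, and put $\kappa=Np$. We assume
\begin{equation}\label{range}
\kappa_0\le\kappa\le C\log N\quad\text{for some constant }\kappa_0>1 .
\end{equation}
We consider \eqref{RD} on the largest component, whose Laplacian is denoted by $L^*$. The fraction of vertices with degree $t$ is governed by
\[
J(t)=t\log(t/\kappa)-t+\kappa\qquad(t\ge0).
\]
For $m\ge1$, let $\cS_m$ consist of $0$ and the eigenvalues of all matrices $L_T+V$. Here $L_T$ is the Laplacian of a tree $T$ with at most $m$ vertices, and $V\neq0$ is a diagonal matrix with non-negative integer entries. For example, $\cS_1=\{0,1,2,\dots\}$.

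\begin{theorem}\label{ER}
Assume \eqref{range}, and let $E=E_N\ge0$ satisfy $J(E)/\log N\to\beta$.
\begin{enumerate}
\item[(i)] If $\beta=0$, then $\dist(E,\spec L^*)\to0$ in probability.
\item[(ii)] If $\frac1{m+1}<\beta<\frac1m$ for an integer $m\ge1$, then
\[
\dist(E,\spec L^*)-\dist\left(E-\frac{E}{E-\kappa},\ \cS_m\right)\to0
\quad\text{in probability}.
\]
\item[(iii)] For each $\eta>0$, w.h.p.\ every nonzero eigenvalue $\lambda$ of $L^*$ satisfies $J(\lambda)\le(1+\eta)\log N$.
\end{enumerate}
\end{theorem}

The set $\cS_m+\mathbb Z$ is closed and countable (Lemma \ref{prune}). So the spectrum has gaps of order one in case (ii), even where the eigenvalues are of order $\log N$. For instance, let $\kappa=\log N$ and $E=\frac52\log N$. Then $\beta=\frac52\log\frac52-\frac32\in(\frac12,1)$, and the spectrum near $E$ is asymptotically $\mathbb Z+\frac23$.

In the range $\kappa\asymp\log N$ below the connectivity threshold, Ducatez and Rivier \cite{DR} approximate the eigenvalues $\lambda$ below a small multiple of $\kappa$ by those of matrices $L_T+V$, with error $O((1+\lambda)/\kappa)$. For bounded $E$, the fact that the eigenvalues lie near $\cS_m$ is therefore theirs. For $\lambda$ of order $\kappa$, their error is as large as the gaps. The new points in (ii) are the shift, the change of $m$ along the spectrum, the occurrence of every point of $\cS_m$, and the range of $E$ and $\kappa$. Local laws are much finer than (i) where they apply, but (i) also covers the tails and bounded $\kappa$. Part (iii) is routine.

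We first fix the diffusion coefficients, as in the figures of \cite{IIM}.

\begin{corollary}\label{C1}
Assume \eqref{range} and $\kappa/\log N\to\gamma$. For each fixed $d_u>0$, in probability,
\[
\sigma_N(d_u)\to
\begin{cases}
\sigma_c&(\gamma=0),\\
\min_{\lambda\in\cS_m}F(d_u\lambda)&\left(\frac1{m+1}<\gamma<\frac1m\right),\\
\infty&(\gamma>1).
\end{cases}
\]
\end{corollary}

The least positive element of $\cS_m$ is $2-2\cos\frac{\pi}{2m+1}$ \cite{DR}. Hence the limiting region shrinks strictly each time $\gamma$ crosses a value $1/m$. The simulations in \cite{IIM} suggested that the average degree alone fixes the region. For large networks the relevant quantity is $\kappa/\log N$, and every fixed $\kappa>1$ gives the whole Turing cone.

It was also observed in \cite{IIM} that adding edges can first create the instability and then remove it. The next result proves this and gives both thresholds.

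\begin{corollary}\label{C2}
Fix $d_v/d_u>\sigma_c$, let $d_u=\delta/\log N$ with $\delta>0$ fixed, and put $t_\pm=x_\pm/\delta$. Let $\gamma_-\in(0,t_-)$ and $\gamma_+\in(t_+,\infty)$ be the unique solutions of
\[
t_\pm\log(t_\pm/\gamma_\pm)-t_\pm+\gamma_\pm=1 .
\]
Assume \eqref{range} and $\kappa/\log N\to\gamma$. The steady state is w.h.p.\ unstable if $\gamma_-<\gamma<\gamma_+$, and w.h.p.\ stable if $\gamma<\gamma_-$ or $\gamma>\gamma_+$.
\end{corollary}

Finally, we find how far the boundary of the unstable region is from that of the cone.

\begin{corollary}\label{C3}
Assume \eqref{range}, let $d_u\to0$, and suppose that $E=x_c/d_u$ satisfies $J(E)/\log N\to\beta\in(\frac1{m+1},\frac1m)$. Then
\[
\sigma_N(d_u)=\sigma_c+\frac{\sigma_c\,d_u^2}{x_c(a-x_c)}
\left\{\dist\left(E-\frac{E}{E-\kappa},\ \cS_m\right)^2+o(1)\right\}
\]
in probability. If $\beta=0$, then $(\sigma_N(d_u)-\sigma_c)/d_u^2\to0$ in probability.
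\end{corollary}

The correction is deterministic and oscillates with $1/d_u$. For $m=1$ it is a chain of parabolic arcs. With the coefficients $(a,b,c,d)=(1,-2,2,-2)$ of \cite{IIM}, we have $\sigma_c=6+4\sqrt2$ and $x_c=\sqrt2-1$, and the prefactor is $(24+17\sqrt2)d_u^2$.

\section{Instability on Watts-Strogatz networks}\label{s4}

Fix an even integer $B=2K\ge2$. We start from the ring on $\mathbb Z/N\mathbb Z$ with edges $\{x,x+i\}$, $1\le i\le K$. The edges are visited in a fixed order, and each is rewired independently with probability $p$. A rewired edge keeps its left end $x$ with probability $\varrho\in(0,1]$, and otherwise keeps its right end.

The new end is uniform among the admissible vertices, and the edge stays in place if there is none. The kept end and its current neighbours are inadmissible. The original rule \cite{WS} has $\varrho=1$. The rule of \cite{IIM} has $\varrho=1/2$ and also excludes the ring neighbours of the kept end. We allow either convention, and $L$ is the Laplacian of the whole graph.

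\begin{theorem}\label{WS}
Let $0<p<1$, or let $p=1$ and $\varrho<1$. For every non-empty open interval $I\subset(0,\infty)$ there is $c_I>0$ such that w.h.p.\ $L$ has at least $c_IN$ eigenvalues in $I$. In particular, $\sigma_N(d_u)\to\sigma_c$ in probability for every fixed $d_u>0$.
\end{theorem}

For $p=0$ the spectrum is bounded, and the region found in \cite{IIM} omits a part of the cone near the origin. Thus the limits $p\to0$ and $N\to\infty$ do not commute. For $p>0$ the limit depends on neither $p$ nor $B$. The apparent insensitivity of the region to $N$ in the simulations of \cite{IIM} is therefore a finite-size effect. There is no conflict with those simulations, since $c_I$ can be extremely small.

That long unrewired arcs produce small eigenvalues is a familiar idea \cite{Mon,KM}. So is the fact that small trees produce a dense set of eigenvalues in sparse graphs \cite{BG}. Our proof uses infinite trees instead. It thus applies to the original rule too, under which every degree is at least $K$.

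\section{Instability on threshold networks}\label{s5}

Give the vertices independent exponential weights $w_i$ with parameter $\Lambda$, and join $i$ and $j$ when $w_i+w_j>\theta$. We fix $\theta>0$ and put $q=e^{-\Lambda\theta}$. The Laplacian eigenvalues are integers \cite{Mer}, and their limiting distribution is known \cite{DHJ,IIM}. Part (a) below is an easy complement to these results. Part (b) tells which integers occur.

\begin{theorem}\label{TH}
\begin{enumerate}
\item[(a)] The set $N^{-1}\spec L$ converges to $\{0\}\cup[q,1]$ in Hausdorff distance, in probability. Hence $\sigma_N(\delta/N)\to\min_{q\le\alpha\le1}F(\delta\alpha)$ in probability for each $\delta>0$.
\item[(b)] Let $n=n_N$ be integers with $n/N\to\alpha\in(q,1)$, $\alpha\ne\sqrt q$, and fix $r\ge1$. The indicators of $n+i\in\spec L$, $0\le i<r$, converge jointly in law to independent Bernoulli variables with mean $q/(q+\alpha^2)$. If the integers in the window are exactly $n,\dots,n+r-1$, then
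\[
\PP(\text{the steady state is unstable})\to1-\left(\frac{\alpha^2}{q+\alpha^2}\right)^r .
\]
\end{enumerate}
\end{theorem}

By (a), every fixed pair $(d_u,d_v)$ is w.h.p.\ stable, which confirms the trend seen in \cite{IIM}. By (b), the fine structure of the boundary stays random, unlike that in Corollary \ref{C3}.

\section{Asymptotic analysis}\label{s6}

We often use two standard facts about symmetric matrices. If $\|(H-\lambda)\psi\|\le\eps\|\psi\|$ with $\psi\neq0$, then $H$ has an eigenvalue within $\eps$ of $\lambda$. Adding or deleting one edge changes the number of Laplacian eigenvalues in an interval by at most one.

\subsection{Preliminaries on the Erd\H{o}s-R\'enyi model}

It suffices to prove convergence along a further subsequence of any given subsequence. So we may assume that $\kappa$, $E$, $\kappa/\log N$ and $E/\kappa$ have limits in $[0,\infty]$. Since $J(t)\ge t$ for $t\ge e^2\kappa$, we have $E=O(\log N)$ in cases (i) and (ii).

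Call a component \emph{large} if it has more than $N^{1/10}$ vertices. W.h.p.\ there is exactly one large component. It has at least $c_0N$ vertices, and $(1-o(1))N$ vertices if $\kappa\to\infty$ \cite{Bo}. We may therefore redefine $L^*$ as the Laplacian of the union $G^*$ of the large components.

Let $X$ be binomial with parameters $N-O(1)$ and $p$. Uniformly over integers $0\le t\le C\log N$, Stirling's formula gives
\begin{equation}\label{bin}
\PP(X=t)=(1+o(1))\pi(t),\qquad \pi(t):=\frac{e^{-\kappa}\kappa^t}{t!}=e^{-J(t)}N^{o(1)} .
\end{equation}
By Chernoff's bound, the tail of $X$ beyond $t$, on the side away from $\kappa$, has probability $O(e^{-J(t)})$. In particular all degrees are w.h.p.\ $O(\log N)$.

We use the following bound \cite[Theorem 5.2]{LR}. If $Np\le\bar k$ and $\bar k\ge\log N$, then w.h.p.\ $\|A-\EE A\|\le C\sqrt{\bar k}$. With $W=A-p\mathbf 1\mathbf 1^{\mathsf T}$, it gives
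\begin{equation}\label{W}
\|W\|\le C\sqrt{\log N}\quad\text{w.h.p.}
\end{equation}
An eigenvector $\psi$ of $L^*$ with eigenvalue $\lambda\ne0$, extended by zero, is orthogonal to $\mathbf 1$. Hence
\begin{equation}\label{eig}
(D-\lambda)\psi=W\psi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ER}(iii)]
By Chernoff's bound, w.h.p.\ $J(k_x)\le(1+\eta/2)\log N$ for all $x$. By \eqref{W} and \eqref{eig}, each nonzero eigenvalue is within $C\sqrt{\log N}$ of some $k_x$. Since $J'(t)=\log(t/\kappa)$, we have $|J(t)-J(t')|\le C(1+|t-t'|)\log\log N$ for $t,t'=O(\log N)$. The claim follows.
\end{proof}

\begin{lemma}\label{prune}
Let $\mu$ be an eigenvalue of a matrix $L_T+V$ in the definition of $\cS_m$. Delete any set of vertices whose diagonal entries differ from $\mu$ by more than $M$, where $M\geq 2m$. The remaining principal submatrix is a direct sum of matrices of the same form, and it has an eigenvalue within $C_m/M$ of $\mu$. Moreover, $\cS_m$ and $\cS_m+\mathbb Z$ are closed and countable.
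\end{lemma}

\begin{proof}
Deleting a vertex adds one to $V$ at each of its neighbours, so the form is preserved. By the eigenvalue equation, a unit eigenvector has modulus at most $\sqrt m/M$ at each deleted vertex. Its restriction is therefore an approximate eigenvector with error $C_m/M$.

Both sets are clearly countable. Take a convergent sequence in $\cS_m\setminus\{0\}$. Along a subsequence the tree is fixed, and each diagonal entry is constant or diverges. Deleting the divergent entries shows that the limit is in $\cS_m$. The same argument applies to $\cS_m+\mathbb Z$, which is the set obtained by allowing arbitrary integer diagonal entries.
\end{proof}

\subsection{The spectrum in the tails: proof of Theorem \ref{ER}(ii)}

We eliminate all vertices whose degree is far from $E$. Relating eigenvalues to atypical degrees by perturbation is an established idea; see \cite{HN,DR} and, for the adjacency matrix, \cite{ADK}.

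Put $\Delta=|E-\kappa|$ and $s=E/(E-\kappa)$. If $\kappa\asymp\log N$, then $E/\kappa$ has a finite limit different from $1$. If $\kappa=o(\log N)$, then $E/\kappa\to\infty$ and $E\log(E/\kappa)\sim\beta\log N$. In both cases
\[
c_0\frac{\log N}{\log\log N}\le\Delta\le C\log N,\qquad |s|\le C .
\]
Moreover, for small $\eps>0$, large $N$ and $t\ge0$,
\begin{align}
|J(t)-\beta\log N|&\le\omega\log N&&\text{if }|t-E|\le2\eps\Delta,\label{J1}\\
J(t)&\ge\omega'\log N&&\text{if }|t-\kappa|\ge\eps\Delta/2,\label{J2}
\end{align}
where $\omega=\omega(\eps)\to0$ as $\eps\to0$, and $\omega'=\omega'(\eps)>0$. In the first case this follows from the continuity of $x\log x-x+1$ and its positivity for $x\ne1$. In the second it follows from $J(\tau E)\sim\tau J(E)$ for fixed $\tau>0$.

Fix $\eps<1/4$ so small that $\omega<\beta/4$ and $m(\beta+\omega)<1<(m+1)(\beta-\omega)$. In this subsection, constants multiplying $\eps$ do not depend on $\eps$. Define
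\[
S=\{x:|k_x-E|\le\eps\Delta\},\qquad Z=\{x:|k_x-\kappa|>\eps\Delta\}\supset S .
\]

\begin{lemma}\label{struct}
There is $K_0=K_0(\eps)$ such that the following hold w.h.p.
\begin{enumerate}
\item[(a)] We have $|S|\le N^{1-\beta/2}$, and each component of the graph induced on $S$ is a tree with at most $m$ vertices.
\item[(b)] Two vertices have at most two common neighbours, and each ball of radius two contains at most $K_0$ vertices of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a set of boundedly many vertices. Their numbers of neighbours outside the set are independent binomial variables, independent of the edges inside it. Consider a fixed graph with $j$ vertices and $e$ edges. By \eqref{bin} and \eqref{J1}, its expected number of copies inside $S$ is at most $N^{j-e-j(\beta-\omega)+o(1)}$. Applying this to a single vertex, to trees with $m+1$ vertices and to cycles of length at most $m$ gives (a).

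The expected number of copies of $K_{2,3}$ is $N^{-1+o(1)}$. If a ball of radius two contains $K_0$ vertices of $Z$, they lie in a subtree with at most $2K_0+1$ vertices. By \eqref{J2}, the expected number of such subtrees is at most $N^{1-K_0\omega'+o(1)}$. Taking $K_0>1/\omega'$ gives (b).
\end{proof}

We work on the event that \eqref{W}, Lemma \ref{struct} and the degree bound hold. Let $P$ be the coordinate projection onto $S$. For $|\lambda-E|\le1$, let $\Theta$ be the diagonal matrix with entries $(k_y-\lambda)^{-1}$ for $y\notin S$ and $0$ for $y\in S$. Then $\|\Theta\|\le2/(\eps\Delta)$, so
\begin{equation}\label{small}
\|W\|\,\|\Theta\|\to0,\qquad (1+\|W\|)^3\|\Theta\|^2\to0 .
\end{equation}
Also, if a vector $f$ has at most $N^{1-\beta/2}$ nonzero entries, then
\begin{equation}\label{AW}
\|(A-W)f\|\le\kappa N^{-\beta/4}\|f\| .
\end{equation}

The matrix $Q=PA\Theta AP$ satisfies
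\begin{equation}\label{Q}
\|Q+sP\|\le C\eps+o(1),
\end{equation}
uniformly in $\lambda$. Indeed, a vertex $x\in S$ has $E+O(\eps\Delta)$ neighbours $y\notin Z$, and each has $k_y-\lambda=(\kappa-E)(1+O(\eps))$. It has at most $K_0$ other neighbours. Hence $Q_{xx}=-s+O(\eps)+o(1)$. By Lemma \ref{struct}(b), the off-diagonal entries in any row have absolute sum at most $2K_0\|\Theta\|=o(1)$. This proves \eqref{Q}.

We have $E-s\ge0$ for large $N$, so $\dist(E-s,\cS_m)\le1/2$. The point $0$ belongs to both $\spec L^*$ and $\cS_m$. It can matter only when $E\le2$, and then $s\to0$. It therefore suffices to match the nonzero points of the two sets.

\paragraph{Every eigenvalue near $E$ comes from a tree}
Let $\psi$ be a unit eigenvector of $L^*$ with eigenvalue $\lambda\neq0$, $|\lambda-E|\le1$. By \eqref{eig}, $\psi=P\psi+\Theta W\psi$. Thus $\|P\psi\|\to1$, and
\[
\psi=P\psi+\Theta WP\psi+(\Theta W)^2\psi .
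\]
We insert this in the right side of $(D-\lambda)P\psi=PW\psi$. The last term contributes $o(1)$ by \eqref{small}, and \eqref{AW} lets us replace $W$ by $A$ in the others. Hence $\|(PLP-\lambda-Q)P\psi\|=o(1)$, and \eqref{Q} gives
\[
\|(PLP+s-\lambda)P\psi\|\le C\eps+o(1).
\]
The vector $P\psi$ is supported on $S\cap G^*$. There $PLP$ is a direct sum of matrices $L_T+V$ with $|T|\le m$, and $V\neq0$ because $T$ lies in a large component. So $\dist(\lambda-s,\cS_m)\le C\eps+o(1)$.

\paragraph{Every tree eigenvalue occurs}
Let $\mu\neq0$ be a point of $\cS_m$ nearest to $E-s$. By Lemma \ref{prune} with $M=\eps\Delta/2$, some $\mu'=\mu+o(1)$ is an eigenvalue of a matrix $L_T+V$ with $j=|T|\le m$, $V\ne0$, and all diagonal entries $t_x$ within $\eps\Delta$ of $E$.

Let $X$ count the labelled induced copies of $T$ in which each vertex $x$ has degree $t_x$ in the whole graph. By \eqref{bin} and \eqref{J1},
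\[
\EE X=(1+o(1))N\kappa^{j-1}\prod_{x\in T}\pi(V_{xx})\ge N^{1-m(\beta+\omega)-o(1)}\to\infty .
\]
Let $X'$ count those copies which have no outside neighbour in $S$ and which lie in $G^*$.

Condition on a given copy being counted by $X$. The graph on the other $N-j$ vertices is still an Erd\H{o}s-R\'enyi graph, independent of the edges leaving the copy. The probability that one of the $O(\log N)$ outside neighbours lies in $S$ is $O(N^{-\beta/2}\log N)$. Some vertex $x$ of the copy has $V_{xx}\ge1$ uniformly chosen outside neighbours. W.h.p.\ one of them lies in the large component of the rest. Indeed, either $\kappa\to\infty$ and that component has $(1-o(1))N$ vertices, or $\kappa$ is bounded and $V_{xx}\ge E/2\to\infty$. Hence $\EE X'=(1+o(1))\EE X$.

Two copies counted by $X'$ either have the same vertex set, or are disjoint with no edge between them. So \eqref{bin} gives
\[
\EE X'^2\le j!\,\EE X+(1+o(1))(\EE X)^2,
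\]
and $X'>0$ w.h.p.\ by Chebyshev's inequality.

On such a copy take a unit vector $\phi$ with $PLP\phi=\mu'\phi$. Put $\lambda=\mu'+s$ and $\psi=\phi+\Theta A\phi+(\Theta A)^2\phi$. Then $\psi$ is supported in $G^*$, and $\|\psi\|\ge1$. Since $(D-\lambda)\Theta=1-P$,
\[
(L-\lambda)\psi=-(Q+sP)\phi-A(\Theta A)^2\phi .
\]
In the last term, $A$ acts only on vectors with $O(\log^2N)$ nonzero entries. So this term is $o(1)$ by \eqref{small} and \eqref{AW}. By \eqref{Q}, $L^*$ has an eigenvalue within $C\eps+o(1)$ of $\mu+s$.

The two distances in (ii) thus differ w.h.p.\ by at most $C\eps+o(1)$. Since $\eps$ is arbitrary, the proof is complete.\qed

\subsection{Absence of gaps: proof of Theorem \ref{ER}(i)}

The expansion above fails when $E$ is close to $\kappa$. Instead we show that a gap would let us build many eigenvalues inside it.

Fix $\eps\in(0,1)$, and let $\cN$ be the number of eigenvalues of $L^*$ in $I=(E-\eps,E+\eps)$. Changing one edge moves at most $2N^{1/10}$ vertices into or out of $G^*$, so it changes $\cN$ by at most $3N^{1/10}$. The Efron-Stein inequality gives $\operatorname{Var}\cN=O(N^{6/5}\log N)$. It therefore suffices to prove $\EE\cN\ge N^{3/4}$ for large $N$. We suppose that
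\begin{equation}\label{contra}
\EE\cN<N^{3/4}
\end{equation}
along a subsequence, and contradict this by the next lemma.

\begin{lemma}\label{count}
Fix a tree $T$ with $j$ vertices. For an ordered $j$-tuple $U$ of distinct vertices, let $\mathcal E_U$ be the following event: $U$ induces $T$, lies in $G^*$ and has all degrees at most $C\log N$, and some vector $\psi$ supported in $G^*$ satisfies
\[
\|\psi|_U\|=1,\qquad\|\psi\|\le\log N,\qquad\|(L-E)\psi\|\le\eps/2 .
\]
If $\PP(\mathcal E_U)\ge p^{j-1}N^{-o(1)}$, then $\EE\cN\ge N^{1-o(1)}$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projection of $L^*$ onto $I$, and put $\phi=\psi|_U$. On $\mathcal E_U$ we have $\|(1-\Pi)\psi\|\le1/2$, so $1=\langle\phi,\psi\rangle\le\|\Pi\phi\|\log N+1/2$. Hence
\[
\sum_{x\in U}\Pi_{xx}\ge\|\Pi\phi\|^2\ge(2\log N)^{-2}.
\]
Each vertex lies in at most $j(C\log N)^{j-1}$ tuples for which $\mathcal E_U$ holds. Summing over $U$ gives $\EE\cN=\EE\operatorname{tr}\Pi\ge N^{j-o(1)}\PP(\mathcal E_U)$.
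\end{proof}

Fix $\ell$ with $2\pi/\ell+2/\sqrt\ell\le\eps/4$. The Laplacian $L_\ell$ of the path with $\ell$ vertices has eigenvalues $2-2\cos(\pi i/\ell)$, $0\le i<\ell$. Every point of $[0,4]$ is within $2\pi/\ell$ of one of them. The entries of its unit eigenvectors are at most $\sqrt{2/\ell}$ in modulus.

\paragraph{Bounded $E$}
Here $\beta=0$ forces $\kappa=o(\log N)$. If $E\le4$, put $n=0$ and $z=0$. Otherwise put $n=\lfloor E-1\rfloor$ and $z=nE/(E-1)$. In both cases $E-z\in[0,4]$, and we may assume that $n$ does not depend on $N$.

Let $T$ be the path with $n$ leaves attached to each of its $\ell$ vertices. Suppose that $U$ induces $T$ and that exactly one edge leaves $U$, going from the first path vertex to a large component of the rest. This has probability at least $p^{|T|-1}e^{-C\kappa}=p^{|T|-1}N^{-o(1)}$.

Take a unit eigenvector $\phi$ of $L_\ell$ whose eigenvalue is within $2\pi/\ell$ of $E-z$. Give the leaves at the $i$th path vertex the value $\phi_i/(1-E)$, and extend by zero. The eigenvalue equation holds exactly at the leaves, and they contribute $z\phi_i$ at the $i$th path vertex. The total error, including that from the outgoing edge, is at most $2\pi/\ell+2/\sqrt\ell$. After normalization, Lemma \ref{count} applies.

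\paragraph{The case $E\to\infty$}
Let $T$ be the path, and $U=(x_1,\dots,x_\ell)$. Let $H$ be the graph on the other vertices and $L_H^*$ the Laplacian of its large components. Let $\Pi'$ be the spectral projection of $L_H^*$ onto $I$, and let $R$ be the inverse of $L_H^*-E$ on the range of $1-\Pi'$, extended by zero. Then
\[
\|R\|\le1/\eps,\qquad (L_H^*-E)R=1-\Pi' .
\]
Deleting the edges at $U$ one at a time and using \eqref{contra} gives $\EE\operatorname{tr}\Pi'\le2N^{3/4}$. So w.h.p.\ $\operatorname{tr}\Pi'\le N^{4/5}$.

\emph{Step 1: most vertices of $H$ are good.} For each fixed $M$, the fraction of Laplacian eigenvalues of $H$ in $[E-M,E+M]$ tends to zero in probability. For bounded $\kappa$, this follows from $E\to\infty$ and the bound $N\kappa$ on the expected trace. For $\kappa\to\infty$, it follows from Jiang's theorem \cite{J}. That theorem states that the empirical law of $(\lambda_i-\kappa)/\sqrt{\kappa(1-p)}$ converges to the free convolution of the semicircle and standard normal laws, a measure which has a density \cite{BDJ}.

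The sum $\sum_y|R_{yy}|$ is at most the sum of $|\lambda-E|^{-1}$ over the eigenvalues $\lambda\notin I$ of $L_H^*$. Splitting this sum at distance $M$ and letting $M\to\infty$, we find $N^{-1}\sum_y|R_{yy}|\to0$ in probability. Choose $\delta_N\to0$ so that this average is w.h.p.\ at most $\delta_N^2$.

Call a vertex $y$ of a large component of $H$ \emph{good} if $|R_{yy}|\le\delta_N$ and $\Pi'_{yy}\le N^{-1/10}$. W.h.p.\ only $o(N)$ vertices of the large component fail to be good. So the number $g$ of good vertices is at least $c_0N$, and is $(1-o(1))N$ if $\kappa\to\infty$. Fix such an $H$. For good $y$ put
\[
Y_y=\frac1{1+R_{yy}}=1+O(\delta_N).
\]

\emph{Step 2: choice of the neighbours of $U$.} Draw good vertices $y_1,y_2,\dots$ independently and uniformly. The partial sums of $Y_{y_i}$ increase by steps in $[1/2,2]$. So they visit $[E-3,E-1]$, and they do so at an index $E(1+o(1))=O(\log N)$. By the pigeonhole principle there are $n=E(1+o(1))$ and $z\in[E-3,E-1]$, depending only on $H$, such that
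\begin{equation}\label{sum}
|Y_{y_1}+\dots+Y_{y_n}-z|\le\eps/8
\end{equation}
has probability at least $c_0/\log N$.

Draw $\ell$ independent samples $\Gamma_1,\dots,\Gamma_\ell$ of size $n$ in this way. Call them \emph{suitable} if each satisfies \eqref{sum}, all $\ell n$ vertices are distinct, and $|R_{yy'}|\le N^{-1/4}$ for any two of these vertices. Since $\sum_{y,y'}R_{yy'}^2\le N/\eps^2$, the last two conditions fail with probability $O(N^{-1/2}\log^2N)$. Hence the samples are suitable with probability $N^{-o(1)}$. So there are at least $N^{-o(1)}(g^n/n!)^\ell$ suitable systems of sets.

Given $H$, the probability that $U$ induces the path and that the neighbourhoods in $H$ of $x_1,\dots,x_\ell$ form a suitable system is therefore at least
\begin{equation}\label{prob}
p^{\ell-1}N^{-o(1)}\left\{(g/N)^n\pi(n)\right\}^\ell .
\end{equation}
We have $E|\log(E/\kappa)|\le J(E)+E+\kappa=O(\log N)$ and $n=E(1+o(1))$. Thus $J(n)=J(E)+o(\log N)$, and $\pi(n)=N^{-o(1)}$. Also $(g/N)^n=N^{-o(1)}$, because either $g/N\to1$, or $\kappa$ is bounded and $n=o(\log N)$. So \eqref{prob} equals $p^{\ell-1}N^{-o(1)}$.

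\emph{Step 3: the test vector.} On this event, take a unit eigenvector $\phi$ of $L_\ell$ whose eigenvalue is within $2\pi/\ell$ of $E-z$. Put $f_y=Y_y\phi_i$ for $y\in\Gamma_i$, and $f_y=0$ elsewhere. Let $\psi$ equal $\phi$ on $U$ and $Rf$ on $H$. Then $\|\psi\|^2\le1+4n/\eps^2\le\log^2N$. Since $R_{yy}Y_y=1-Y_y$,
\[
\phi_i-\psi_y=f_y+O(N^{-1/4}\log N)\qquad(y\in\Gamma_i).
\]
Up to vectors of norm $o(1)$, we obtain
\begin{align*}
((L-E)\psi)|_H&=(1-\Pi')f-f=-\Pi'f,\\
((L-E)\psi)_{x_i}&=(L_\ell\phi)_i+\Big(\sum_{y\in\Gamma_i}Y_y-E\Big)\phi_i .
\end{align*}
The first vector has norm at most $\sum_y|f_y|(\Pi'_{yy})^{1/2}=O(N^{-1/20}\log N)$. The second has norm at most $2\pi/\ell+\eps/8\le3\eps/8$. So $\mathcal E_U$ holds for large $N$, and Lemma \ref{count} contradicts \eqref{contra}.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{C1}]
For fixed $E$ we have $\beta=\gamma$, and $E/(E-\kappa)\to0$ if $\gamma>0$. For $\gamma=0$, apply (i) with $E=x_c/d_u$. For $\gamma>1$, part (iii) excludes nonzero eigenvalues from $[0,a/d_u]$.

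In the remaining case, (ii) gives $\dist(E,\spec L^*)\to\dist(E,\cS_m)$ for each $E$. Distance functions are $1$-Lipschitz, so the convergence is uniform on bounded sets. The claim follows because $F$ is continuous with values in $(0,\infty]$ and is infinite outside $(0,a)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The window is $(t_-\log N,t_+\log N)$. For $E=t\log N$ we have $\beta=t\log(t/\gamma)-t+\gamma$, which is read as $\infty$ for $\gamma=0$. Consider the minimum of $\beta$ over $t\in[t_-,t_+]$ as a function of $\gamma$. It decreases from $\infty$ to $0$ on $[0,t_-]$, vanishes on $[t_-,t_+]$, and then increases to $\infty$. So it is less than $1$ exactly on $(\gamma_-,\gamma_+)$.

For such $\gamma$, choose $t\in(t_-,t_+)$ with $0<\beta<1$ and $1/\beta\notin\mathbb N$. By (ii), there is w.h.p.\ an eigenvalue within $1$ of $t\log N$. If the minimum exceeds $1$, then (iii) shows that the closed window w.h.p.\ contains no eigenvalue.
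\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
W.h.p.\ there is an eigenvalue within $1$ of $E$. By \eqref{F}, $\sigma_N-\sigma_c=O(d_u^2)$, and so a minimizing eigenvalue satisfies $d_u\lambda\to x_c$. Using \eqref{F} again,
\[
\sigma_N-\sigma_c=(1+o(1))\frac{\sigma_cd_u^2}{x_c(a-x_c)}\dist(E,\spec L^*)^2 .
\]
Now apply (i) or (ii).
\end{proof}

\subsection{The Watts-Strogatz model: proof of Theorem \ref{WS}}

\paragraph{Independent rewiring}
Let $\hat G$ be the multigraph in which the new ends are independent and uniform on all $N$ vertices. Loops contribute nothing to its Laplacian. We couple the two models by redrawing a proposed end only when it is inadmissible.

Let $r_x$ be the total number of new ends that $x$ receives. When $x$ is the kept end, at most $1+2B+r_x$ vertices are inadmissible. Each $x$ is kept at most $B$ times, and $\sum_xr_x\le KN$. Hence the expected number of redrawn edges is $O(1)$.

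The graph $\hat G$ depends on $KN$ independent choices, and each changes the number of eigenvalues in $I$ by at most two. So this number has variance $O(N)$. By rotation invariance its mean is $N\,\EE\mu_0(I)$, where $\mu_0$ is the spectral measure of the Laplacian of $\hat G$ at the vertex $0$. It remains to bound $\EE\mu_0(I)$ from below.

\paragraph{Infinite graphs whose spectra cover $[0,\infty)$}
Assume first that $p<1$. The unrewired lattice on $\mathbb Z$ has as its spectrum the range of $2\sum_{i=1}^K(1-\cos i\xi)$. This function vanishes at $0$ and has mean $2K$, so the spectrum contains $[0,2K]$.

For $n\ge K-1$, let $\mathcal T_n$ be the two-sided infinite path with $n$ branches attached to each vertex. Every vertex in a branch has $K$ children. The tree $\mathcal T_{K-1}$ is $(K+1)$-regular, so its spectrum is $[K+1-2\sqrt K,K+1+2\sqrt K]$ \cite{Ke}. This interval meets $[0,2K]$.

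For $E>K+1+2\sqrt K$, write $E=K+1+r^{-1}+Kr$ with $0<r<K^{-1/2}$, and put $n=\lfloor E/(1+r)\rfloor\ge K-1$. Choose $\xi$ with $E=n(1+r)+2-2\cos\xi$. Consider the function equal to $e^{i\xi x}(-r)^h$ at depth $h$ below the path vertex $x$. It solves $L\psi=E\psi$ on $\mathcal T_n$, and it is square summable on each branch since $Kr^2<1$. Restricting it to the branches over longer and longer segments of the path shows that $E$ is in the spectrum of $\mathcal T_n$.

Each $\mathcal T_n$ can be oriented so that all out-degrees equal $K$. Direct the path forwards, and direct exactly $K-1$ branch edges away from each path vertex. At a branch vertex, direct $K$ or $K-1$ child edges away from it, according as its parent edge is incoming or outgoing.

\paragraph{These graphs occur locally in $\hat G$}
One of the graphs above has spectrum meeting $I$, so it has a vertex $o$ whose spectral measure gives $I$ positive mass. This measure has compact support. By the method of moments there are $r_0$ and $c_0>0$ such that every probability measure with the same first $r_0$ moments gives $I$ mass at least $c_0$.

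These moments depend only on the edges incident to the vertices within distance $r_0$ of $o$, which we call \emph{inner}. It suffices to show that this configuration appears at $0$ in $\hat G$ with probability bounded below. For the lattice, we require that no edge at an inner vertex is rewired and that no new end falls on an inner vertex. This has probability bounded below.

For $\mathcal T_n$, let $T$ be the ball of radius $r_0+1$ around $o$. Place its vertices on the ring more than $B$ apart, with $o$ at $0$. There are $(1+o(1))N^{|T|-1}$ placements. Impose the following conditions.
\begin{enumerate}
\item Each directed edge of $T$ is produced by rewiring a specified ring edge to the right of its tail, which keeps that tail. This uses all $K$ right edges of each inner vertex.
\item The $K$ ring edges to the left of each inner vertex are rewired and keep their left ends.
\item No other new end falls on an inner vertex.
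\end{enumerate}
These conditions prescribe $|T|-1$ new ends and boundedly many other choices. The last one costs a factor at least $(1-|T|/N)^{KN}$. So they hold with probability at least $c_0N^{-(|T|-1)}$. One outcome satisfies them for at most $|T|!$ placements, and summing over placements gives the required lower bound.

If $p=1$ and $\varrho<1$, we use the trees $\mathcal T_n$ built with $K$ replaced by $1$. Their spectra alone cover $[0,\infty)$. In the first condition, the unused right edges of each inner vertex are required to keep their right ends. The rest is unchanged. Finally, taking $I$ to be a short interval around $x_c/d_u$ gives $\sigma_N(d_u)\to\sigma_c$.\qed

\subsection{The threshold model: proof of Theorem \ref{TH}}

The variables $U_i=e^{-\Lambda w_i}$ are independent and uniform on $(0,1)$, and $i$ is adjacent to $j$ exactly when $U_iU_j<q$. Relabel the vertices so that $U_1<\dots<U_N$. Then $k_1\ge\dots\ge k_N$. By Merris's theorem \cite{Mer}, the Laplacian eigenvalues are the numbers $\#\{j:k_j\ge h\}$, $1\le h\le N$. So an integer $i\in[1,N-1]$ is an eigenvalue exactly when $k_i>k_{i+1}$. This means that the interval
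\[
I_i=[\,q/U_{i+1},\ q/U_i)
\]
contains some $U_j$ with $j\ne i,i+1$.

For (b), condition on $U_n,\dots,U_{n+r}$. These values tend to $\alpha$, and their spacings multiplied by $N$ converge in law to independent standard exponential variables $\xi_0,\dots,\xi_{r-1}$. The intervals $I_{n+i}$ are disjoint and have lengths asymptotic to $q\xi_i/(\alpha^2N)$. They lie near $q/\alpha$, which is a point of $(0,1)$ different from $\alpha$.

The remaining points are independent and uniform on $(0,U_n)$ and on $(U_{n+r},1)$, with $(1+o(1))N$ points per unit length on each side. The counts in the intervals thus converge to conditionally independent Poisson variables with means $q\xi_i/\alpha^2$. Since $\EE e^{-q\xi_i/\alpha^2}=\alpha^2/(q+\alpha^2)$, part (b) follows.

For (a), each vertex with $U_j<q$ is adjacent to all others. Hence every nonzero eigenvalue lies between $\#\{j:U_j<q\}=(q+o(1))N$ and $N$. Conversely, (b) with large $r$ shows that each open subinterval of $(q,1)$ w.h.p.\ meets $N^{-1}\spec L$. The limit of $\sigma_N$ follows from the continuity of $F$.\qed

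\section{Concluding remarks}\label{s7}

We have found the limiting unstable region for the three random models of \cite{IIM}. At bounded average degree, the Erd\H{o}s-R\'enyi and Watts-Strogatz networks both give the whole Turing cone, so the differences seen in simulations disappear in the limit. At logarithmic degree, the Erd\H{o}s-R\'enyi region is governed by small trees of vertices with atypical degree. For the threshold model, the region lives on the scale $1/N$ and has a random fine structure.

Several questions remain. Theorem \ref{ER} does not treat the transition values $\beta=1/m$, where lower order terms in $J(E)$ should decide which trees occur. It also does not cover $\kappa\gg\log N$. There Chernoff's bound, \cite{LR} and \eqref{eig} show that all nonzero eigenvalues are $(1+o(1))\kappa$, but we have not determined the gaps. For the Watts-Strogatz model we have no sharp estimate of $c_I$, which would tell how large a network must be for the limit to be visible. Finally, our analysis is linear, and the patterns that grow from the tree modes are left for future study.

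\end{document}
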